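# Thermodynamic Geometry of Anisotropic (2+1)-Black Holes with Arbitrary Horizon Profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Ruppeiner geometry of (2+1)-dimensional Einstein black holes whose horizon radius and temperature are arbitrary positive functions of the angle. The full Riemann tensor of this infinite-dimensional thermodynamic space is expressed through one Green function on the horizon. For static holes every sectional curvature is negative, and the optimal bound is $K<-G/(2\sinh(L/2))$, where $L$ is the horizon length. For rotating holes all planes of zero curvature are classified. For elliptic horizons the scalar curvature is found in closed form and vanishes at no eccentricity. Although the thermodynamic space is incomplete, any two black holes are joined by exactly one geodesic, which minimizes the thermodynamic length. The static holes with entropy at least $S_0$ form a geodesically convex set if and only if $S_0$ does not exceed the Hawking–Page entropy.

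## I. Introduction

Vacaru [1] proposed to apply thermodynamic geometry to (2+1)-black holes with an elliptic horizon and an angle-dependent temperature. He attached two different two-dimensional metrics to this family and reported that their curvatures vanish at critical values of the eccentricity. The construction was taken up again with Stavrinos and Gontsa [2]. These works treat one horizon shape, and the zeros for the second metric are located only approximately.

Our starting point is that **the extensive variable of an anisotropic black hole is its whole energy density $e(\theta)$**. The eccentricity only labels a subfamily of states. Ruppeiner's fluctuation metric [3] is therefore the negative Hessian of the entropy with respect to the function $e(\theta)$, and the Einstein equations fix it without further assumptions.

For the isotropic Bañados–Teitelboim–Zanelli (BTZ) hole [4], thermodynamic geometry was studied by Cai and Cho [5]. The Ruppeiner metric in mass and angular momentum is flat [6]. Anisotropic solutions are also known. They include the Bañados geometries [7], whose horizons and entropy were analyzed in [8], and the duals of inhomogeneous conformal field theories [9]. Gibbs states with a temperature profile were treated in [10].

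The closest work is that of de Boer, Godet, Kastikainen and Keski-Vakkuri [11]. They found the Bogoliubov–Kubo–Mori metric on a Virasoro orbit, that is, at fixed entropy. They showed that its Möbius part is a hyperbolic disk, and they interpreted its geodesics as the least dissipative slow processes. Our metric extends theirs by letting the entropy vary. This matters, since the curvature of a single orbit takes both signs (Sec. IV C).

Metrics of the Sobolev type met below are listed in [12]. The related $H^1$ metric on the diffeomorphism group of the circle also has curvature of both signs [13]. The change of variables between temperature and energy density is the one between the diagonal Green function and the potential of a Schrödinger operator, used by Killip and Vişan [14]. Obtaining a curvature sign from a positive Green function is an idea of Tromba and Wolpert for the Weil–Petersson metric [15].

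Our aim is to find the curvature, its zeros and the global behavior of geodesics for all horizon profiles at once. To our knowledge Theorems 1–4 are new. We claim no novelty for the spacetimes or their first law, which are derived to keep the paper self-contained.

Sec. II describes the black holes and Sec. III their thermodynamics. Sec. IV contains the curvature, the elliptic case and the geodesics. Sec. V gives conclusions, and the Appendix supplies the arguments from infinite-dimensional Riemannian geometry.

## II. Anisotropic Spacetimes and Black Holes

We put $\hbar=k_B=1$ and set the speed of light and the anti-de Sitter radius to one. Newton's constant is $G$, and $\sigma=1/(4G)$. A prime denotes $d/d\theta$.

### A. Non-rotating black holes with arbitrary horizon

Let $r_+(\theta)=1/b(\theta)$ be smooth, positive and $2\pi$-periodic. Consider

$$
ds^2=-\Big(\frac{r^2}{r_+^2}-1\Big)d\tau^2+\frac{(\delta r)^2}{r^2-r_+^2}+r^2d\theta^2,\qquad \delta r=dr-r\,\frac{r_+'}{r_+}\,d\theta . \tag{2.1}
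$$

The substitution $\cosh\chi=r/r_+$, $dx=r_+d\theta$ turns this into

$$
ds^2=-\sinh^2\!\chi\,d\tau^2+d\chi^2+\cosh^2\!\chi\,dx^2,\qquad x\sim x+L,\qquad L=\oint\frac{d\theta}{b}. \tag{2.2}
$$

This is a BTZ metric, so (2.1) solves $R_{\mu\nu}=-2g_{\mu\nu}$ exactly. The horizon $r=r_+(\theta)$ has arc length $x$ and total length $L$, and $\partial_\tau$ has unit surface gravity on it. The boundary metric is $-b^2d\tau^2+d\theta^2$. As always in three-dimensional vacuum gravity, the anisotropy resides in the boundary data and charges. We use (2.1) in place of the anholonomic metric of [1].

We next find the energy density. In the spatial metric $d\chi^2+f^2dx^2$, with $f=\cosh\chi$, a curve $\chi(x)$ has geodesic curvature

$$
\kappa=\frac{f_\chi(f^2+2\chi_x^2)-f\chi_{xx}}{(f^2+\chi_x^2)^{3/2}} .
$$

On the curve $r=\text{const}$ we have $f=rb$, $\chi_x=b'+O(r^{-2})$ and $\chi_{xx}=bb''+O(r^{-2})$. Hence $\kappa=1-m/(2r^2)+O(r^{-4})$, where

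$$
m[b]=\frac{1-b'^2+2bb''}{b^2}. \tag{2.3}
$$

The renormalized Brown–York energy density [16] is $(1-\kappa)/(8\pi G)$. Multiplying by $r^2$ to pass to the boundary frame gives

$$
e(\theta)=\frac{m(\theta)}{16\pi G}. \tag{2.4}
$$

### B. Rotating black holes

Two positive profiles $b_\pm$ define the Bañados metric [7]

$$
ds^2=\frac{dz^2-\big(dx^+-\tfrac14z^2m_-dx^-\big)\big(dx^--\tfrac14z^2m_+dx^+\big)}{z^2},\qquad m_\pm=m[b_\pm](x^\pm). \tag{2.5}
$$

These are the Virasoro orbits of the non-extremal rotating BTZ holes. Their charge densities are $m_\pm/(32\pi G)$. Their entropy is $2\pi\sigma(\mathcal T_++\mathcal T_-)$, where $\mathcal T_\pm$ are the Floquet exponents of $\psi''=\frac14m_\pm\psi$ [8]. The functions $\psi=\sqrt b\,\exp(\pm\frac12\int d\theta/b)$ solve $\psi''=\frac14m[b]\psi$, so

$$
S=\tfrac12\sigma\,(L[b_+]+L[b_-]). \tag{2.6}
$$

## III. On the Thermodynamics of Anisotropic Black Holes

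The local temperature and the entropy of (2.1) are

$$
T(\theta)=\frac1{2\pi b(\theta)},\qquad S=\sigma L. \tag{3.1}
$$

We write variations as $\delta b=bu$ and put

$$
A=1-\partial_x^2,\qquad \langle u,v\rangle=\oint(uv+u_xv_x)\,dx .
$$

With $\varphi=-\ln b$, Eq. (2.3) reads $m=e^{2\varphi}+\varphi'^2-2\varphi''$. Since $\delta\varphi=-u$,

$$
b\,\delta m\,d\theta=-2(Au)\,dx,\qquad \delta L=-\oint u\,dx. \tag{3.2}
$$

The first law follows, for every variation of the profile:

$$
\delta S=\oint\frac{\delta e}{T}\,d\theta . \tag{3.3}
$$

The negative Hessian of $S$ with respect to $e$ is then

$$
g(u,u)=-\oint\delta(1/T)\,\delta e\;d\theta=\sigma\langle u,u\rangle=\sigma\oint\Big(\frac{u^2}{b}+b\,u'^2\Big)d\theta . \tag{3.4}
$$

For constant $u$ this is the BTZ value $dS^2/S$. The Massieu potential is

$$
\Psi[b]=S-\oint\frac eT\,d\theta=\frac\sigma2\oint\frac{1+b'^2}{b}\,d\theta . \tag{3.5}
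$$

By (3.3), $\delta\Psi=-2\pi\oint e\,\delta b\,d\theta$. Thus $g$ is also the Hessian of $\Psi$ in the variable $b$. In particular $\Psi$ is strictly convex, and $e$ determines $b$.

As the thermodynamic space we take

$$
\mathcal M=\{b\in H^1(S^1):b>0\}.
$$

It is an open convex subset of a Hilbert space. Because $H^1(S^1)$ is a Banach algebra, $\Psi$ is smooth on $\mathcal M$. At each point $g$ is equivalent to the $H^1$ inner product, so $(\mathcal M,g)$ is a Riemannian Hilbert manifold. The smooth profiles form a dense subset.

By (2.6), the thermodynamic space of rotating holes is $\mathcal M\times\mathcal M$ with metric $\frac12(g\oplus g)$. At fixed $L[b_\pm]$ each factor gives the metric of [11], with the classical value of the stress tensor.

Finally, the Euclidean boundary of (2.1) is conformal to a rectangular torus with sides $2\pi$ and $L$. The Weyl factor contributes equally to the actions of the black hole and of thermal anti-de Sitter space. The Hawking–Page transition [17] therefore occurs, for every profile, at

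$$
L=2\pi,\qquad S=S_*\equiv2\pi\sigma . \tag{3.6}
$$

## IV. Thermodynamic Curvatures and Geodesics

### A. The curvature for an arbitrary horizon

Along a straight line in $\mathcal M$, Eq. (3.5) gives

$$
\Psi[b(1+tu)]=\frac\sigma2\oint\frac{1+t^2u_x^2}{1+tu}\,dx+(\text{terms affine in }t),
$$

where $x$ is the arc length of $b$. The third derivative at $t=0$ is $-3\sigma\oint(u^3+uu_x^2)\,dx$. Polarizing it, we get

$$
D^3\Psi(u,v,w)=-\sigma\big\langle uv+A^{-1}Q(u,v),\,w\big\rangle,\qquad Q(u,v)=2uv+u_xv_x .
$$

The Christoffel symbol of a Hessian metric is half of this tensor with one index raised:

$$
\Gamma(u,v)=-\tfrac12\big(uv+A^{-1}Q(u,v)\big). \tag{4.1}
$$

The curvature of a Hessian metric is (Appendix, part 1)

$$
R(u,v,v,u)=g\big(\Gamma(u,v),\Gamma(u,v)\big)-g\big(\Gamma(u,u),\Gamma(v,v)\big). \tag{4.2}
$$

Inserting (4.1) produces three groups of terms. Those without $Q$ are

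$$
\langle uv,uv\rangle-\langle u^2,v^2\rangle=\oint(u_xv-uv_x)^2dx .
$$

Those linear in $Q$ are

$$
\oint\big[2uv\,Q(u,v)-u^2Q(v,v)-v^2Q(u,u)\big]dx=-\oint(u_xv-uv_x)^2dx .
$$

These two groups cancel. What remains is

$$
R(u,v,v,u)=\frac\sigma4\oint\big[Q(u,v)A^{-1}Q(u,v)-Q(u,u)A^{-1}Q(v,v)\big]dx . \tag{4.3}
$$

The operator $A^{-1}$ has the kernel

$$
\mathcal G(x,y)=\frac{\cosh(L/2-|x-y|)}{2\sinh(L/2)},\qquad |x-y|\le L,
$$

and therefore

$$
\frac1{2\sinh(L/2)}\le\mathcal G\le\frac12\coth\frac L2 . \tag{4.4}
$$

The minimum is reached at antipodal points of the horizon.

Put $Ju=(\sqrt2\,u,u_x)\in\mathbb R^2$, so that $Q(u,v)=Ju\cdot Jv$. Define the $2\times2$ matrix

$$
W_{uv}(x,y)=Ju(x)\otimes Jv(y)-Jv(x)\otimes Ju(y).
$$

Writing $Q^x$ for the value of $Q$ at $x$, its squared Euclidean norm is

$$
|W_{uv}|^2=Q^x(u,u)Q^y(v,v)+Q^x(v,v)Q^y(u,u)-2Q^x(u,v)Q^y(u,v).
$$

Since $\mathcal G$ is symmetric, (4.3) equals $-\frac\sigma8\oint\!\oint\mathcal G\,|W_{uv}|^2$. The expression $W_{uv}\cdot W_{zw}$ is, up to sign, the Kulkarni–Nomizu product of the symmetric forms $Q^x$ and $Q^y$. It thus has all the symmetries of a curvature tensor. Such a tensor is determined by its sectional values, so

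$$
\boxed{\;R(u,v,w,z)=-\frac\sigma8\oint\!\!\oint\mathcal G(x,y)\;W_{uv}(x,y)\cdot W_{zw}(x,y)\;dx\,dy\;} \tag{4.5}
$$

We now estimate the sectional curvature. Let $u,v$ be linearly independent. Let $\Delta$ and $\Delta_Q$ be their Gram determinants for $\langle\cdot,\cdot\rangle$ and for $\oint Q\,dx$. Then $\oint\!\oint|W_{uv}|^2=2\Delta_Q$, and

$$
K(u,v)=\frac{R(u,v,v,u)}{\sigma^2\Delta}=-\frac1{4\sigma}\,\frac{\Delta_Q}{\Delta}\;\frac{\oint\!\oint\mathcal G\,|W_{uv}|^2}{\oint\!\oint|W_{uv}|^2}. \tag{4.6}
$$

For $w\ne0$ we have $\langle w,w\rangle<\oint Q(w,w)\,dx\le2\langle w,w\rangle$. Hence $1<\Delta_Q/\Delta\le4$. The last factor in (4.6) is an average of $\mathcal G$ and obeys (4.4).

To test the resulting upper bound, take a smooth $u$ supported in an arc of length $h$, with $\oint u_x^2dx=1$. Let $v$ be its translate by $L/2$. Then $\oint u^2dx\le h^2$, so $\Delta_Q/\Delta\to1$ as $h\to0$. Also $W_{uv}$ is supported on pairs of points within $h$ of being antipodal. The average of $\mathcal G$ therefore tends to its minimum. We have proved the following.

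**Theorem 1.** *The Riemann tensor of $(\mathcal M,g)$ is (4.5). At every static black hole, and for every tangent plane,*

$$
-2G\coth\frac L2\;\le\;K\;<\;-\frac{G}{2\sinh(L/2)} . \tag{4.7}
$$

*At every point the right-hand side is the supremum of $K$ over all planes.*

The same bounds hold for the quadratic form of the curvature operator on any finite sum $\sum u_i\wedge v_i$ of unit norm: replace $W_{uv}$ by $\sum W_{u_iv_i}$. The contribution of any $N\ge2$ orthonormal directions to the scalar curvature is less than $-N(N-1)G/(2\sinh(L/2))$. The full trace thus diverges to $-\infty$, and the meaningful local quantities are the sectional curvatures.

For rotating holes the curvature tensor is the sum of those of the two factors. By Theorem 1 it vanishes on a plane exactly when both projections of the plane have dimension at most one. The kernels of the two projections then supply vectors $(0,v)$ and $(u,0)$, which span the plane. This classifies the zeros.

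**Theorem 2.** *The thermodynamic space of the rotating holes (2.5) has $K\le0$. A plane has $K=0$ if and only if it is spanned by a variation of $b_+$ alone and a variation of $b_-$ alone.*

The flat BTZ surface of [6], where both $b_\pm$ are constant, is tangent to planes of this kind.

### B. The curvature as a function of eccentricity

Consider the three-parameter family

$$
b=a_0+a_1\cos n\theta+a_2\sin n\theta=a_0\big[1+\varepsilon\cos(n\theta-\vartheta)\big],\qquad a_0>0,\quad 0\le\varepsilon<1,
$$

where $n\geq1$ is an integer. For $n=1$ and $a_0=m_0^{-1/2}$ it gives the elliptic horizons of [1]. In that case (2.3) becomes

$$
m(\theta)=\frac{m_0+1-\varepsilon^2}{[1+\varepsilon\cos(\theta-\vartheta)]^2}-1 . \tag{4.8}
$$

The term proportional to $m_0$ is, up to normalization, the anisotropic mass of [1]. The remainder comes from the gradient terms in (2.3).

Put $\rho=(a_0^2-a_1^2-a_2^2)^{1/2}$. The elementary integrals

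$$
\oint\frac{d\theta}b=\frac{2\pi}\rho,\qquad\oint\frac{b'^2}{b}\,d\theta=2\pi n^2(a_0-\rho)
$$

give $S=S_*/\rho$ and $\Psi=\pi\sigma(\rho^{-1}-n^2\rho+n^2a_0)$.

The family is linear in $b$, so its induced metric is the Hessian of this function of $(a_0,a_1,a_2)$. The Hessian of any $F(\rho)$ is $F_{\rho\rho}\,d\rho^2-\rho F_\rho\,dH^2$. Here $dH^2=d\eta^2+\sinh^2\!\eta\,d\vartheta^2$ is the unit hyperbolic metric and $\varepsilon=\tanh\eta$. We obtain

$$
g=\frac{dS^2}{S}+\frac{S(1+k^2)}2\,dH^2,\qquad k=\frac{nS_*}{S}=\frac{2\pi n}L . \tag{4.9}
$$

For $n=1$ the surfaces of constant $S$ are the hyperbolic disks of [11].

With $X=2\sqrt S$, the metric (4.9) is the warped product $dX^2+f^2dH^2$, where $f^2=X^2(1+k^2)/8$ and $k^2\propto X^{-4}$. Differentiation gives

$$
f_X^2=\frac{(1-k^2)^2}{8(1+k^2)},\qquad ff_{XX}=\frac{k^2(3+k^2)}{4(1+k^2)} .
$$

The radial and tangential curvatures are therefore

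$$
K_{\rm rad}=-\frac{f_{XX}}f=-\frac{k^2(3+k^2)}{2S(1+k^2)^2},\qquad K_{\rm tan}=-\frac{1+f_X^2}{f^2}=-\frac{(3+k^2)^2}{4S(1+k^2)^2}.
$$

The surface of fixed orientation $\vartheta$ has scalar curvature $2K_{\rm rad}$. The whole family has scalar curvature $4K_{\rm rad}+2K_{\rm tan}$.

**Theorem 3.** *The scalar curvatures of the mass–eccentricity surface and of the three-parameter family are*

$$
R^{(2)}=-\frac{k^2(3+k^2)}{S(1+k^2)^2},\qquad R^{(3)}=-\frac{(3+k^2)(3+5k^2)}{2S(1+k^2)^2}. \tag{4.10}
$$

*For the ellipse, $k^2=(1-\varepsilon^2)/m_0$ and $S=S_*/k$. Both curvatures are negative for every mass and eccentricity. At fixed entropy they do not depend on the eccentricity.*

We can also use the equation of state of [1], which has $m\propto r_+^2$ and no gradient terms. Then (3.4) becomes $4\sigma\oint(\delta\sqrt{r_+})^2d\theta$, which is flat. Eq. (4.9) holds with $k=0$, and $R^{(2)}$ vanishes identically. With neither equation of state does the fluctuation metric have isolated critical eccentricities.

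The zeros reported in [1,2] concern other metrics. One is the Euclidean metric on the graph of the entropy density over $(\theta,\varepsilon)$. The other is the diagonal part of a Hessian in mass and eccentricity.

### C. Geodesics and the critical entropy

Let $b(t)$ be a geodesic and put $u=\dot b/b$, with time derivatives taken at fixed $\theta$. The equation $\ddot b+b\,\Gamma(u,u)=0$ reads

$$
\dot u=-\tfrac12u^2+\tfrac12A^{-1}(2u^2+u_x^2).
$$

We have $\dot L=-\oint u\,dx$, and $\oint A^{-1}w\,dx=\oint w\,dx$ for any $w$. Hence

$$
\ddot L=\oint(u^2-\dot u)\,dx=\frac12\oint(u^2-u_x^2)\,dx .
$$

For $X=2\sqrt S$ and $\bar u=L^{-1}\oint u\,dx$ this becomes

$$
\ddot X=\frac\sigma X\oint\big[(u-\bar u)^2-u_x^2\big]dx . \tag{4.11}
$$

Wirtinger's inequality states that $\oint u_x^2\,dx\ge(2\pi/L)^2\oint(u-\bar u)^2dx$. So $X$ is concave along every geodesic as long as $L\le2\pi$. It follows that on any geodesic segment

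$$
S(t)\ge\min\{S(0),\,S(1),\,S_*\},\qquad0\le t\le1. \tag{4.12}
$$

Indeed, on a maximal interval where (4.12) failed, $X$ would be concave and yet smaller than its two endpoint values.

The constant $S_*$ cannot be raised. Take a round hole of entropy $S_0>S_*$ and the initial velocity $u=\cos\theta$. Then $\dot X=0$ and $\ddot X>0$, so $S(\pm t_0)>S_0$ for small $t_0$. Now start from a slightly smaller round hole. By continuity both endpoints remain above $S_0$, while the midpoint lies below $S_0$.

Eq. (3.2) gives $dS(u)=-g(1,u)$, and $g(1,1)=S$. Thus $X$ has a gradient of unit length. The ray $\lambda b$, $\lambda\to\infty$, reaches $S=0$ after the finite length $X$. The space $\mathcal M$ is therefore incomplete, and the Cartan–Hadamard theorem does not apply directly. Inequality (4.12) keeps geodesics away from the missing boundary. In parts 2–4 of the Appendix we use it, together with Theorem 1, to prove (a) and (b) below. Statement (c) then follows from the two preceding paragraphs.

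**Theorem 4.**

*(a) Any two points of $\mathcal M$ are joined by exactly one geodesic. It minimizes the thermodynamic length and depends smoothly on its endpoints. If the endpoints are smooth profiles, so are all intermediate states.*

*(b) The thermodynamic distance satisfies the CAT(0) inequality*

$$
d(z,p)^2+d(z,q)^2\ge2\,d(z,o)^2+\tfrac12\,d(p,q)^2
$$

*for all $p,q,z\in\mathcal M$, where $o$ is the midpoint of $p$ and $q$.*

*(c) For $S_0>0$, the set $\{S\ge S_0\}$ is geodesically convex if and only if $S_0\le S_*$.*

Statements (a) and (b) pass to the product $\mathcal M\times\mathcal M$, so they also hold for rotating holes.

Finally, we compare with the fixed-entropy geometry of [11]. Since $|\nabla X|=1$, the right-hand side of (4.11), taken on $\bar u=0$, is the second fundamental form of a level set of $S$. Take $u=\sqrt2\cos kx$ and $v=\sqrt2\sin kx$, with $k=2\pi n/L$. Then

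$$
Q(u,u),\;Q(v,v)=2+k^2\pm(2-k^2)\cos2kx,\qquad Q(u,v)=(2-k^2)\sin2kx .
$$

Eq. (4.3) and the Gauss equation give the intrinsic curvature of the level set on this plane:

$$
K_{S}=\frac{\dfrac{(2-k^2)^2}{1+4k^2}-(2+k^2)^2+(1-k^2)^2}{4S(1+k^2)^2}=\frac{1-23k^2}{4S(1+k^2)(1+4k^2)} . \tag{4.13}
$$

It changes sign at $S=\sqrt{23}\,nS_*$. The uniform sign in Theorem 1 thus appears only when the entropy is allowed to fluctuate.

## V. Discussion and Conclusions

(1) *Anisotropy curves the flat BTZ geometry in one direction only.* For static holes every pair of independent fluctuations has negative curvature. The supremum of the curvature depends only on the entropy, and it is approached by fluctuations at opposite points of the horizon. In terms of the central charge $c=6\sigma$ it equals $-3/[4c\sinh(3S/c)]$.

(2) *The zeros of the curvature are completely known.* There are none in the static space or in its elliptic subfamily. In the rotating space they are the planes spanned by one left-moving and one right-moving variation. Sign changes such as (4.13) can arise when a constraint is imposed.

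(3) *The optimal process between two anisotropic holes exists and is unique.* In the step-equilibration description of slow driving [11], geodesics minimize dissipation. Theorem 4 shows that a stationary point of the thermodynamic length is always the global minimum.

(4) *The Hawking–Page entropy is a critical value of the thermodynamic geometry.* An optimal process between two thermodynamically dominant static holes never leaves the dominant phase, and no higher entropy threshold has this property. The value $S_*$ enters (4.11) through the black hole branch alone, without reference to the competing phase.

(5) *The results concern classical vacuum Einstein gravity.* We have not included matter, loop corrections or the sum over saddle points.

## Appendix: Geometry of the Thermodynamic Hilbert Manifold

We use the local theory of Riemannian Hilbert manifolds [18]: smooth dependence of geodesics on initial data, openness of the domain of the exponential map, the Jacobi equation and the Gauss lemma. Parts 2 and 3 adapt the Cartan–Hadamard–McAlpin argument given there, with (4.12) replacing completeness.

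### 1. Curvature of a Hessian metric

The following computation is standard [19]. For constant vector fields put $\Gamma_UV=\Gamma(U,V)$. Then $g(\Gamma_UV,Z)=\frac12D^3\Psi(U,V,Z)$, and each $\Gamma_U$ is symmetric. Differentiation along $Y$ gives

$$
g\big((D_Y\Gamma)_UV,Z\big)=\tfrac12D^4\Psi(Y,U,V,Z)-2g(\Gamma_Y\Gamma_UV,Z).
$$

The fourth derivative drops out on antisymmetrizing in $Y$ and $U$. Therefore

$$
R(Y,U)=(D_Y\Gamma)_U-(D_U\Gamma)_Y+[\Gamma_Y,\Gamma_U]=-[\Gamma_Y,\Gamma_U].
$$

With $R(u,v,w,z)=g(R(u,v)w,z)$, this yields (4.2).

### 2. Continuation of geodesics

The Green function reproduces values: $u(x)=\langle u,\mathcal G(x,\cdot)\rangle$. On the set $\{L\ge\delta\}$, with $\delta>0$, the Cauchy–Schwarz inequality then gives

$$
\sup|u|^2\le\frac{\coth(\delta/2)}{2\sigma}\,g(u,u).
$$

Consider a curve of finite length in this set. Since $u=\partial_t\ln b$, the function $\ln b$ stays uniformly bounded along it. By (3.4), $g(u,u)$ then dominates a fixed multiple of $\|u\|_{H^1}^2$. Hence $\ln b$ converges in $H^1$ at the end of the curve, and $b$ converges in $\mathcal M$.

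Near the limit point, geodesics of bounded speed exist for a uniform time. Consequently:

(∗) *A geodesic on a bounded interval $[0,t_1)$ that stays in $\{L\ge\delta\}$ extends beyond $t_1$.*

### 3. The exponential map

Fix $p\in\mathcal M$. Let $\Omega\subset T_p\mathcal M$ be the open, star-shaped domain of $E=\exp_p$.

*Local invertibility.* Since $K\le0$, the norm of a Jacobi field is a convex function of time. Applied to the field $dE_{tv}(tw)$, this gives

$$
|dE_v\,w|\ge|w|,\qquad v\in\Omega. \tag{A1}
$$

Let $P_t$ be parallel transport along $t\mapsto E(tv)$. The operators $B_t=P_t^{-1}dE_{tv}$ are norm-continuous in $t$, are bounded below by $1$, and satisfy $B_0=I$. If $B_t$ is invertible, then so is $B_{t'}$ whenever $\|B_{t'}-B_t\|<1$. After finitely many steps we conclude that $B_1$ is invertible. Thus $E$ is a local diffeomorphism.

*Lifting of segments.* Given $q\in\mathcal M$, let $\gamma(\lambda)=p+\lambda(q-p)$ for $0\le\lambda\le1$. This segment lies in $\mathcal M$. Solve

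$$
\frac{dv}{d\lambda}=(dE_v)^{-1}(q-p),\qquad v(0)=0, \tag{A2}
$$

so that $E(v(\lambda))=\gamma(\lambda)$. Suppose the solution exists on $[0,\lambda_1)$, with $\lambda_1\le1$. By (A1) its speed is bounded, so $v(\lambda)$ has a limit $v_1$ as $\lambda\to\lambda_1$.

Put $\delta=\min\{2\pi,\min_\lambda L[\gamma(\lambda)]\}>0$. By (4.12), all the geodesics $t\mapsto E(tv(\lambda))$, $0\le t\le1$, lie in $\{L\ge\delta\}$. By continuous dependence on initial data, so does the geodesic with initial velocity $v_1$, for as long as it exists within $[0,1]$. By (∗) it exists on all of $[0,1]$. Hence $v_1\in\Omega$, and the solution of (A2) continues. It therefore reaches $\lambda=1$.

*Global invertibility.* Define $h(q)=v(1)$. The map $h$ is smooth, because (A2) depends smoothly on $q$, and $E\circ h$ is the identity. Its image is open, since $h$ is a local inverse of $E$. Its image is also closed in $\Omega$, since it equals $\{v:h(E(v))=v\}$. As $\Omega$ is connected, $h$ is onto. Thus $E:\Omega\to\mathcal M$ is a diffeomorphism, and exactly one geodesic joins $p$ to $q$.

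*Distances.* Every curve in $\mathcal M$ lifts to $\Omega$ by $h$. The Gauss lemma then shows that $d(p,E(v))=|v|$, so the geodesic minimizes length. Inequality (A1) shows that $d(E(v),E(w))\ge|v-w|$.

Now take the midpoint $o$ of $p$ and $q$ as base point. Write $p=\exp_ov$, $q=\exp_o(-v)$ and $z=\exp_ow$. Then

$$
d(z,p)^2+d(z,q)^2\ge|w-v|^2+|w+v|^2=2|w|^2+2|v|^2 ,
$$

which is Theorem 4(b).

### 4. Smoothness of the intermediate profiles

By part 3, $(p,v)\mapsto(p,\exp_pv)$ is a bijective local diffeomorphism onto $\mathcal M\times\mathcal M$. The point $\gamma_t(p,q)$ at time $t$ on the connecting geodesic is therefore a smooth function of $(t,p,q)$.

We finish with the symmetry argument of Ebin and Marsden [20]. The rotations $(\mathcal R_\alpha b)(\theta)=b(\theta+\alpha)$ are isometries, so uniqueness gives

$$
\mathcal R_\alpha\gamma_t(p,q)=\gamma_t(\mathcal R_\alpha p,\mathcal R_\alpha q).
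$$

A profile $b$ is smooth exactly when $\alpha\mapsto\mathcal R_\alpha b$ is a smooth curve in $H^1$. If $p$ and $q$ are smooth, the right-hand side is smooth in $\alpha$. Hence $\gamma_t(p,q)$ is a smooth profile, which completes the proof of Theorem 4(a).
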